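\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{\bf Hopf categories do not categorify quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\o{\otimes}
\def\D{\Delta}
\def\C{\mathcal C}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\V{\mathcal V}
\def\cR{\mathcal R}
\def\KK{\mathfrak K}
\def\G{\mathbf G}
\def\Id{\mathrm{Id}}
\def\Hom{\mathrm{Hom}}
\def\PrO{\mathrm{Pr}_{\cO}}
\def\tr{\mathrm{tr}}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the antipode of a Hopf category. Crane and Frenkel [CF]
proposed that a quantum group at a root of unity should be the Grothendieck
group of a Hopf category, and that this category should give invariants of
4-manifolds. Khovanov [Kh] tested the idea on the Hopf algebra $\Q[x]$ and its
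$q$-deformation. He lifted the multiplication, comultiplication, unit and
counit to functors $M,\D,\iota,\epsilon$ on the category $\C=\oplus_n\C_n$ of
modules over the nilCoxeter algebras. He also found a candidate $T$ for the
antipode on the derived category, but it does not satisfy the antipode axiom
\begin{equation}\label{antipode}
M(T\o\Id)\D\;\cong\;\iota\epsilon\;\cong\;M(\Id\o T)\D .
\end{equation}
He suggested that the axiom might be rescued by gluing together the blocks of
the tensor powers of $\C$. Quantum groups have since been categorified as
algebras [KL], [Ro], and there is a version at prime roots of unity [KQ], but
these constructions do not supply an antipode satisfying (\ref{antipode}).

By a Hopf category we mean a category with five functors
$M,\D,\iota,\epsilon,T$ that satisfy the axioms of a Hopf algebra, including
(\ref{antipode}), up to isomorphism. We prove the following.

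(a) {\it In every additive, dg, $p$-DG or stable Hopf category,
$T^4\cong\Id$. Consequently, if $q^4\ne1$, no Hopf category categorifies the
quantum group $U_q(\mathfrak{sl}_2)$, its small or idempotented form, or its
positive half. The same holds for every Kac--Moody type.} No semisimplicity,
finiteness of morphism spaces or coherence relation is assumed.

(b) {\it Gluing does not help.} The axiom (\ref{antipode}) cannot be restored by
any Hom-finite or semiorthogonal gluing of the blocks of the tensor powers of
$\C$, even at $q=1$. The same holds for quiver Hecke algebras.

(c) {\it Undeformed groups can be categorified.} There are triangulated Hopf
categories, with antipode and all higher coherence relations, whose Grothendieck
groups are the Hopf algebra $\Z[x]$ and the coordinate ring of $GL_n$ over
$\Z[q,q^{-1}]$. By (a), there is none for the quantum coordinate ring of $GL_n$,
$n\ge2$.

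(d) {\it No categorification of the Jones polynomial extends to a monoidal
functor from tangles to graded dg categories} over a field of characteristic zero.

Thus the Crane--Frenkel conjecture, with the antipode axiom demanded in [Kh],
is false. The reason for (a), (b) and (d) is that the inverse of an equivalence
of categories is also its adjoint. The antipode makes the functor
$(\Id\o M)(\D\o\Id)$ an equivalence, and passing to adjoints produces identities
that a general Hopf algebra does not satisfy.

In Section~\ref{order} we construct integrals in Hopf categories and prove (a).
Section~\ref{glued} contains the precise statement and proof of (b). In
Section~\ref{classical} we build the categories of (c) out of groups of derived
autoequivalences. In Section~\ref{misc} we prove (d) and describe the weaker
structures that our results leave open.

\section{The antipode of a Hopf category}\label{order}

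\subsection{Hopf categories}\label{defs}

Let $\KK$ be a symmetric monoidal 2-category. We call its objects categories
and its 1-morphisms functors. Identifying isomorphic functors gives a symmetric
monoidal category $h\KK$. A {\it Hopf category} in $\KK$ is a Hopf algebra
$(\cH,M,\D,\iota,\epsilon,T)$ in $h\KK$. We call it {\it regular} if $\iota$ and
$\epsilon$ have right adjoints in $\KK$. Nothing is required of $M$, $\D$ and
$T$. Regularity is automatic in the two standard settings.

\vspace{0.1in}

{\bf Additive categories:} Let $\KK$ consist of small linear categories over a
commutative ring and bimodules between them. Every linear functor defines a
bimodule with a right adjoint, and the bimodule determines the functor up to
isomorphism. Passing to additive or Karoubi envelopes is an equivalence in $\KK$.
So an additive Hopf category is a regular Hopf category in $\KK$.

\vspace{0.1in}

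{\bf Triangulated categories:} To have tensor products we work with
enhancements. Let $\cO$ be a compactly generated stable symmetric monoidal
$\infty$-category, with tensor product preserving colimits, whose compact
objects are exactly the dualizable ones. Denote the subcategory of these objects
by $\cO^c$. Examples are complexes of vector spaces or of graded vector spaces,
the stable category of $p$-complexes used in [KQ], and spectra. Let $\PrO$ be
the 2-category of presentable $\cO$-module categories and $\cO$-linear functors
preserving colimits. A functor between compactly generated categories has a
right adjoint in $\PrO$ if and only if it preserves compact objects (see [HSS],
Section 4).

By a {\it small} category we will mean a small stable $\cO^c$-linear
$\infty$-category. When $\cO$ is the category of complexes, this is a
pretriangulated dg category. Ind-completion preserves tensor products and
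detects isomorphisms of functors. It therefore turns every small Hopf category
into a regular Hopf category in $\PrO$. Regular Hopf categories in $\PrO$ are
more general, since $M$, $\D$ and $T$ may be given by infinite complexes of
bimodules.

\vspace{0.1in}

In the rest of this section equality of functors means equality in $h\KK$. We
use Sweedler's notation $\D(x)=x_1\o x_2$ and write $xy$ for $M(x\o y)$. This is
shorthand for compositions of structure functors and permutations, and is valid
in any symmetric monoidal category.

\subsection{Integrals}

Write $F^R$ for the right adjoint of $F$. Then $(FF')^R=F'^RF^R$ and
$(F\o F')^R=F^R\o F'^R$. If $F$ is an equivalence, then $F^R=F^{-1}$.

The functors
\begin{equation}
G(x\o y)=x_1\o x_2y,\hspace{0.3in} G'(y\o x)=yx_1\o x_2
\end{equation}
are autoequivalences of $\cH\o\cH$. By (\ref{antipode}), their inverses take
$x\o y$ to $x_1\o T(x_2)y$ and $y\o x$ to $yT(x_1)\o x_2$.

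\begin{prop}\label{integrals}
Let $\cH$ be a regular Hopf category, and put $\lambda=\iota^R$ and
$\Lambda=\epsilon^R$. Then
\begin{eqnarray}
&&(\lambda\o\Id)\D=\iota\lambda=(\Id\o\lambda)\D, \label{int1}\\
&&M(\Id\o\Lambda)=\Lambda\epsilon=M(\Lambda\o\Id), \label{int2}\\
&&\lambda\Lambda=\Id. \label{int3}
\end{eqnarray}
\end{prop}

\emph{Proof:} Since $\D\iota=\iota\o\iota$, we have $G(\iota\o\Id)=\iota\o\Id$.
Taking right adjoints gives $(\lambda\o\Id)G^{-1}=\lambda\o\Id$, that is,
\begin{equation}\label{invariance}
(\lambda\o\Id)G=\lambda\o\Id .
\end{equation}
Precompose with $\Id\o\iota$. As $G(\Id\o\iota)=\D$, we get the first half of
(\ref{int1}).

Since $\epsilon M=\epsilon\o\epsilon$, we have $(\Id\o\epsilon)G=\Id\o\epsilon$.
Taking right adjoints gives $G^{-1}(\Id\o\Lambda)=\Id\o\Lambda$, so
$G(\Id\o\Lambda)=\Id\o\Lambda$. Apply $\epsilon\o\Id$. As
$(\epsilon\o\Id)G=M$, we get the first half of (\ref{int2}).

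The second halves follow in the same way from $G'(\Id\o\iota)=\Id\o\iota$ and
$(\epsilon\o\Id)G'=\epsilon\o\Id$. Finally,
$\lambda\Lambda=(\epsilon\iota)^R=\Id$. $\square$

\vspace{0.1in}

Concretely, $\lambda$ is the functor $\Hom({\bf 1},?)$. A finite-dimensional Hopf
algebra has left and right integrals, which usually differ. In a Hopf category
the same functor serves as both.

\subsection{The order of the antipode}

The next lemma is the unimodular case of Radford's formula [Ra], which was
extended to braided categories in [BKLT]. We give a direct proof, which needs
neither duals nor additivity.

\begin{lemma}\label{radford}
Let $\cH$ be a Hopf algebra in a symmetric monoidal category. If there are
morphisms $\lambda$ and $\Lambda$ satisfying (\ref{int1})--(\ref{int3}), then
$T^4=\Id$.
\end{lemma}

\emph{Proof:} Simplify $T(x_1)x_2\Lambda_1\o x_3\Lambda_2$ first by
(\ref{int2}) and then, instead, by (\ref{antipode}). Do the same with
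$\Lambda_1x_1\o\Lambda_2x_2T(x_3)$. The results are
\begin{equation}\label{move}
T(x)\Lambda_1\o\Lambda_2=\Lambda_1\o x\Lambda_2,\hspace{0.3in}
\Lambda_1\o\Lambda_2T(x)=\Lambda_1x\o\Lambda_2 .
\end{equation}
By (\ref{int1}) and (\ref{int3}),
$\lambda(\Lambda_1)\Lambda_2=1=\Lambda_1\lambda(\Lambda_2)$. Applying
$\Id\o\lambda$ to the first identity of (\ref{move}) and $\lambda\o\Id$ to the
second gives
\begin{equation}\label{formula}
T(x)=\Lambda_1\,\lambda(x\Lambda_2)=\lambda(\Lambda_1x)\,\Lambda_2 .
\end{equation}
Applying $\lambda\o\Id$ to the first gives
$\lambda(T(x)\Lambda_1)\Lambda_2=x$, so $T$ has a left inverse.

From (\ref{formula}) we get $\lambda T=\lambda$ and
\begin{equation}\label{selfadjoint}
\lambda(T(x)y)=\lambda(\Lambda_1y)\,\lambda(x\Lambda_2)=\lambda(xT(y)).
\end{equation}
The antipode reverses products, so
$$\lambda(xy)=\lambda(T(xy))=\lambda(T(y)T(x))=\lambda(yT^2(x)).$$
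Using this twice, and then (\ref{selfadjoint}) twice, we obtain
$$\lambda(xy)=\lambda(T^2(x)T^2(y))=\lambda(xT^4(y)).$$
The second expression in (\ref{formula}) now shows that $T=T\circ T^4$. Since $T$
has a left inverse, $T^4=\Id$. $\square$

\vspace{0.1in}

Combining Proposition~\ref{integrals} and Lemma~\ref{radford} gives our main result.

\begin{prop}\label{main}
The antipode of a regular Hopf category, in any symmetric monoidal 2-category,
satisfies $T^4\cong\Id$. In particular, this holds for every additive Hopf
category and every small triangulated Hopf category. $\square$
\end{prop}

\subsection{Idempotented and twisted Hopf categories}

The forms of a quantum group that are usually categorified are not quite Hopf
algebras. Lusztig's algebra $\dot U$ has infinitely many idempotents in place of
a unit, and $U^+$ is a Hopf algebra only in a twisted sense [Lu]. We treat both
in $\PrO$, where infinite direct sums of categories and of functors are available.

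Let $X$ be an abelian group. Call a Hopf category in $\PrO$ {\it idempotented}
if $\epsilon$ has a right adjoint and the unit object is a direct sum of compact
objects ${\bf 1}_\mu$, $\mu\in X$, such that
$${\bf 1}_\mu{\bf 1}_\nu\cong\delta_{\mu,\nu}{\bf 1}_\mu,\hspace{0.2in}
\D({\bf 1}_\mu)\cong\bigoplus_\nu{\bf 1}_{\mu-\nu}\o{\bf 1}_\nu,\hspace{0.2in}
\epsilon({\bf 1}_\mu)\cong\delta_{\mu,0}{\bf 1}_{\cO}.$$

\begin{prop}\label{idem}
In an idempotented Hopf category, $T^4\cong\Id$.
\end{prop}

\emph{Proof:} The proof of (\ref{int2}) used only the adjoint $\Lambda$ of
$\epsilon$, so it still applies. Let $\iota_\mu:\cO\to\cH$ be the functor defined
by ${\bf 1}_\mu$, let $\lambda_\mu=\iota_\mu^R$, and put
$\lambda=\oplus_\mu\lambda_\mu$. Then
$\lambda\Lambda=\oplus_\mu(\epsilon\iota_\mu)^R=\Id$.

Let $p_\nu$ be left multiplication by ${\bf 1}_\nu$. We have
$\oplus_\nu p_\nu=\Id$ and $p_\nu p_{\nu'}=0$ for $\nu\ne\nu'$. Hence $p_\nu$ is
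the projection onto a direct summand of the category $\cH$, and
$p_\nu^R=p_\nu$. The formula for $\D({\bf 1}_\mu)$ gives
$G(\iota_\mu\o p_\nu)=\iota_{\mu-\nu}\o p_\nu$. Taking right adjoints,
$$(\lambda_\mu\o p_\nu)G^{-1}=\lambda_{\mu-\nu}\o p_\nu .$$
The sum over all $\mu$ and $\nu$ gives (\ref{invariance}), and so the first half
of (\ref{int1}). For the second half use $G'$ and right multiplication by
${\bf 1}_\nu$. Now apply Lemma~\ref{radford}. $\square$

\vspace{0.1in}

Let $Y$ be an abelian group, and let $b$ be a bimultiplicative map from
$Y\times Y$ to the group of isomorphism classes of invertible objects of $\cO$.
In examples, $b(\mu,\nu)$ is a grading shift. A {\it twisted} Hopf category is a
category $\cH=\oplus_{\nu\in Y}\cH_\nu$ with homogeneous structure functors that
satisfy the Hopf axioms with one change: in the compatibility between $M$ and
$\D$, the flip of $\cH_\mu\o\cH_\nu$ is multiplied by $b(\mu,\nu)$.

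\begin{prop}\label{twisted}
If the unit and counit of a twisted Hopf category have right adjoints, then the
restriction of $T^4$ to $\cH_\nu$ is isomorphic to tensoring with $b(\nu,\nu)^2$.
\end{prop}

\emph{Proof:} Let $\cO[Y]=\oplus_{\mu\in Y}\cO g_\mu$ be the group Hopf category
of $Y$. It is regular. Form the bosonization
$\widetilde\cH=\cH\o\cO[Y]$ of Radford and Majid [Ma]. Writing $|x|$ for the
degree, its structure functors are given by
$$g_\mu x=b(\mu,|x|)\,xg_\mu,\hspace{0.3in}
\widetilde\D(xg_\mu)=x_1g_{|x_2|+\mu}\o x_2g_\mu,$$
$$\widetilde\epsilon(xg_\mu)=\epsilon(x),\hspace{0.3in}
\widetilde T(xg_\mu)=g_{-\mu-|x|}T(x).$$
A functor out of a direct sum of categories is determined up to isomorphism by
its restrictions to the summands. So these formulas, and the usual check of the
Hopf axioms, are valid in $h\PrO$. The unit and counit of $\widetilde\cH$ are
tensor products of functors with right adjoints. By Proposition~\ref{main},
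$\widetilde T^4=\Id$. On the summand $\cH_\nu g_0$ we have
$\widetilde T^2(x)=g_{-\nu}T^2(x)g_\nu=b(\nu,\nu)^{-1}T^2(x)$, and the claim
follows. $\square$

\subsection{Quantum groups}

Let $A$ be a Hopf algebra, possibly idempotented or twisted, over a field $F$,
with antipode $s$. A very weak notion of categorification suffices here. Say that
$\cH$ {\it categorifies} $A$ if $A$ is spanned by symbols $[N]$, defined for a
$T$-stable family of isomorphism classes of objects, and $[TN]=s[N]$. In the
twisted case the symbols should respect the grading, and $b$ should act on them
as the twist of $A$. This covers split, triangulated and completed Grothendieck
groups, with any extension of scalars.

\begin{corollary}\label{nogo}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra and let $q\in F^\times$.
Put $q_i=q^{(\alpha_i,\alpha_i)/2}$, and suppose that $q_i^4\ne1$ for some $i$.
\begin{enumerate}
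\item No regular Hopf category categorifies $U_q(\mathfrak g)$, its Borel
subalgebra, or the small versions of these algebras.
\item No idempotented Hopf category categorifies $\dot U_q(\mathfrak g)$ or its
small version.
\item No regular twisted Hopf category categorifies $U_q^+(\mathfrak g)$ or its
small version.
\end{enumerate}
If $q^4\ne1$ and $n\ge2$, no regular Hopf category categorifies the quantum
coordinate ring of $GL_n$ or $SL_n$.
\end{corollary}

\emph{Proof:} In the first two cases $s^4$ multiplies the nonzero element $E_i$,
respectively $E_i1_\mu$, by $q_i^{\pm4}$, the sign depending on conventions. This
contradicts Propositions~\ref{main} and~\ref{idem}. In the third case
$s(E_i)=-E_i$, while $b(\alpha_i,\alpha_i)^2$ acts by $q_i^{\pm4}$. This
contradicts Proposition~\ref{twisted}. In the quantum coordinate ring, $s^4$
multiplies the matrix entry $t_{12}$ by $q^{\pm4}$. $\square$

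\vspace{0.1in}

The corollary applies to generic $q$, and to the roots of unity that arise from
$p$-complexes for every odd prime $p$. It applies to all categories with the given
Grothendieck group, whether or not they come from canonical bases. The twisted Hopf
algebra of graded nilCoxeter modules has $b(n,m)=q^{nm}$ and $s(x)=-x$, so
Proposition~\ref{twisted} excludes it too.

Under a finiteness assumption we get a restriction that also applies when $q^4=1$.

\begin{corollary}
Let $\cH$ be a small Hopf category with $K(\cH^{\o n})\o_{K(\cO^c)}F=A^{\o n}$,
compatibly with the structure maps. Suppose that $\Hom({\bf 1},N)\in\cO^c$ for
every $N$ and that the class of $\Hom({\bf 1},{\bf 1})$ is nonzero in $F$. Then
$A$ is cosemisimple. If $A$ is finite-dimensional and $F$ has characteristic zero,
then $A$ is semisimple.
\end{corollary}

\emph{Proof:} The functor $\lambda$ descends to a linear form on $A$. By
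(\ref{int1}) it is an integral, and it is nonzero on $1$. The first claim is now
Maschke's theorem for comodules. The second is the theorem of Larson and
Radford [LR]. $\square$

\section{Glued tensor powers}\label{glued}

\subsection{Hopf systems}

The remedy suggested in [Kh] changes the tensor powers of the category, and the
new powers need not come from a monoidal 2-category. So we now let them be
arbitrary.

A {\it Hopf system} consists of small categories $\cH^{(n)}$, $n\ge0$, and the
following functors. For each of the five operations $\phi$, with $a$ inputs and
$a'$ outputs, and all $i,j\ge0$, there is a functor
$$\Id^{\o i}\o\phi\o\Id^{\o j}:\ \cH^{(i+a+j)}\to\cH^{(i+a'+j)}.$$
The tensor signs are now only notation. We require that operations in disjoint
positions commute and that the Hopf axioms hold in every position, up to
isomorphism. The compatibility between $M$ and $\D$ will not be used, so it may be
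twisted in any way. The system categorifies $A$ if $K(\cH^{(n)})=A^{\o n}$,
possibly after extending scalars, compatibly with all the operations.

Let $\chi(B,N)$ be the Euler characteristic of $\Hom(B,N)$, when it is defined. It
is the class in $K(\cO^c)$ if $\Hom(B,N)$ is compact. For graded vector spaces we
also allow cohomology that is finite-dimensional in each internal degree, and then
$\chi(B,N)$ is a formal series in $q$. Put
$J=\iota\o\Id:\cH^{(1)}\to\cH^{(2)}$.

\begin{prop}\label{system}
Suppose that a Hopf system categorifies $A$, and that $x,g,y\in A$ satisfy
$\D(x)=1\o x+x\o g$ and $gy=y$. Let $B$ be an object in the image of $J$. If
$\chi(B,?)$ is defined on all of $\cH^{(2)}$, then it vanishes on the class
$1\o xy$. The same holds for $\chi(?,B)$.
\end{prop}

\emph{Proof:} Define $G=(\Id\o M)(\D\o\Id)$ on $\cH^{(2)}$. The check that
$(\Id\o M)(\Id\o T\o\Id)(\D\o\Id)$ is inverse to $G$ uses only associativity,
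coassociativity, the unit, counit and antipode axioms, and commutation of disjoint
operations. Hence $G$ is an equivalence. Also $GJ\cong J$, so $GB\cong B$.
Therefore
$$\chi(B,GN)=\chi(GB,GN)=\chi(B,N)$$
for every $N$, and $\chi(B,?)$ vanishes on the image of $G-1$ in $A\o A$. This
image contains $G(x\o y)-x\o y=1\o xy$. The argument for $\chi(?,B)$ is the same.
$\square$

\subsection{NilCoxeter algebras}

In [Kh] the tensor square of the derived category of $\C$ is the direct sum of
the blocks $D^b(\C_{(n,m)})$, where $\C_{(n,m)}$ is the category of
finite-dimensional modules over the tensor product of the $n$-th and $m$-th
nilCoxeter algebras. A {\it gluing} of these blocks is a small category generated
by them as full subcategories. We call the gluing {\it Hom-finite} if every
complex $\Hom(N,N')$ has finite-dimensional cohomology. We call it
{\it semiorthogonal} if it is the direct sum of its parts of fixed total degree
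$n+m$, and the blocks form a semiorthogonal decomposition of each part, in some
order. In the second case the morphism spaces between blocks may be
infinite-dimensional.

\begin{corollary}\label{nilcox}
There is no Hopf system categorifying $\Q[x]$ in which $\cH^{(1)}=D^b(\C)$, the
category $\cH^{(2)}$ is a Hom-finite or semiorthogonal gluing of the blocks, and
$J$ identifies $D^b(\C_1)$ with $D^b(\C_{(0,1)})$.
\end{corollary}

\emph{Proof:} The two blocks of total degree one are derived categories of vector
spaces. Let $B$ and $B'$ be the simple objects of $\C_{(0,1)}$ and $\C_{(1,0)}$.
Then $B$ is in the image of $J$, its class is $1\o x$, and $\chi(B,B)=1$.

In the Hom-finite case $\chi(B,?)$ is defined everywhere. In the semiorthogonal
case $B$ is orthogonal to the parts of degree other than one, the part of degree
one is generated by $B$ and $B'$, and one of $\Hom(B,B')$, $\Hom(B',B)$ is zero.
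So one of $\chi(B,?)$, $\chi(?,B)$ is defined everywhere.
Proposition~\ref{system}, with $g=y=1$, gives $\chi(B,B)=0$, a contradiction.
$\square$

\vspace{0.1in}

{\bf Quiver Hecke algebras:} The same proof applies to the categories of [KL] and
[Ro], in the weight of a simple root. There $\chi(B,B)=(1-q_i^2)^{-1}$. It also
applies to the $p$-DG categories of [KQ], including $p=2$, where $\chi(B,B)=1$.

\vspace{0.1in}

{\bf Small quantum groups:} With the convention $\D(E_i)=E_i\o1+K_i\o E_i$, take
$x=K_i^{-1}E_i$ and $g=K_i^{-1}$, and let $y$ be the sum of the distinct powers of
$K_i$. Then $xy\ne0$. By Proposition~\ref{system}, no Hopf system with compact
Hom objects, fully faithful $J$ and nondegenerate Euler form on $A$ categorifies a
small quantum group.

\vspace{0.1in}

Some hypothesis on the tensor powers is needed in such statements. Ramzi, Sosnilo
and Winges [RSW] realize every spectrum, functorially, as the $K$-theory of a stable
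category. Applying their functor to the groups $A^{\o n}$ gives a Hopf system for
any Hopf algebra $A$ over $\Z$.

\section{Hopf categories for undeformed groups}\label{classical}

\subsection{Automorphisms of a category}

The coordinate ring of $GL_n$ is the universal commutative ring over which a free
module of rank $n$ has an automorphism. We imitate this description, with a
triangulated category in place of the module.

Let $\cO$ be the category of complexes of vector spaces, or of graded vector
spaces, over a field. Put $Z=K(\cO^c)$, which is $\Z$ or $\Z[q,q^{-1}]$. The
idempotent complete small categories form a presentable closed symmetric monoidal
$\infty$-category [HSS]. Let $\mathrm{CAlg}$ be the $\infty$-category of
commutative algebras in it. It has all colimits and free algebras
$\mathrm{Sym}(?)$, and its coproduct is the tensor product.

Let $\V$ be a Hom-finite small category with a finite full exceptional collection.
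In the graded case we take the collection up to grading shifts. Then $\V$ is smooth
and proper, so it has a dual $\V^\vee$. For $\cR\in\mathrm{CAlg}$, the category
$\V\o\cR$ has a semiorthogonal decomposition into copies of $\cR$, and hence
\begin{equation}\label{kunneth}
K(\V\o\cR)=K(\V)\o_ZK(\cR).
\end{equation}
Fix an object $v\in\V$ and a functor $\varphi:\V\to\cO^c$, either of which may be
zero. Let $\G(\cR)$ be the space of $\cR$-linear autoequivalences $g$ of $\V\o\cR$
equipped with isomorphisms $g(v)\cong v$ and $\varphi g\cong\varphi$. This is the
automorphism group of the triple $(\V\o\cR,v,\varphi)$, so $\G$ is a functor from
$\mathrm{CAlg}$ to group objects in spaces.

\begin{lemma}\label{corep}
The functor $\G$ is corepresented by a cogroup object $\widehat\cH$ of
$\mathrm{CAlg}$.
\end{lemma}

\emph{Proof:} By duality, the spaces of $\cR$-linear endofunctors of $\V\o\cR$, of
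objects of $\V\o\cR$, and of $\cR$-linear functors $\V\o\cR\to\cR$ are corepresented
by $\mathrm{Sym}(\V^\vee\o\V)$, $\mathrm{Sym}(\V^\vee)$ and $\mathrm{Sym}(\V)$. The
space of autoequivalences is equivalent to the space of triples $(g,g',g'')$ of
endofunctors with isomorphisms $g'g\cong\Id$ and $gg''\cong\Id$. Thus $\G$ is a
finite limit of corepresentable functors, and it is corepresented by the
corresponding colimit. The Yoneda lemma turns the group structure of $\G$ into a
cogroup structure. $\square$

\vspace{0.1in}

A cogroup object of $\mathrm{CAlg}$ is a commutative Hopf category with all higher
coherence data. Its antipode comes from inversion in $\G$. The Grothendieck group
of $\widehat\cH$ may be large, and we cut it down using Thomason's theorem
([Th], Theorem 2.1). Call a strictly full triangulated subcategory {\it dense} if
every object of the ambient category is a summand of one of its objects. The theorem
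says that dense subcategories correspond bijectively to subgroups of the
Grothendieck group. The subcategory attached to a subgroup consists of the objects
whose classes lie in it, and its Grothendieck group is that subgroup.

Let $P\subset GL(K(\V))$ be the stabilizer of $[v]$ and $[\varphi]$, a group scheme
over $Z$. By (\ref{kunneth}) there are natural homomorphisms
$\pi_0\G(\cR)\to P(K(\cR))$.

\begin{prop}\label{construct}
Let $P\to Q$ be a homomorphism of affine group schemes over $Z$, and suppose that
the coordinate ring $A$ of $Q$ is free over $Z$. Suppose that the image of
$\pi_0\G(\cO^c)$ is Zariski dense in $Q$ over the fraction field of $Z$. Then there
is a small commutative Hopf category $\cH$, with all higher coherence data, such
that $K(\cH^{\o n})\cong A^{\o n}$ for all $n$, compatibly with the Hopf operations.
\end{prop}

\emph{Proof:} The universal point of $\G^n$ over $\widehat\cH^{\o n}$ gives a point
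of $Q^n$ over $K(\widehat\cH^{\o n})$, that is, a ring homomorphism
$$r_n:A^{\o n}\to K(\widehat\cH^{\o n}).$$
The maps $\pi_0\G(\cR)\to Q(K(\cR))$ are natural group homomorphisms. Hence the
$r_n$ commute with all maps induced by multiplication, inversion, the unit,
diagonals and projections. In other words, they commute with the Hopf operations
and with external products.

An $n$-tuple of points of $\G(\cO^c)$ is a symmetric monoidal functor
$\widehat\cH^{\o n}\to\cO^c$. The induced map $K(\widehat\cH^{\o n})\to Z$, composed
with $r_n$, is evaluation at the corresponding point of $Q^n$. These points are
dense, the generic fiber of $Q^n$ is reduced because the characteristic is zero,
and $A^{\o n}$ is torsion-free. So $r_n$ is injective.

Let $\cH^{(n)}\subset\widehat\cH^{\o n}$ be the dense subcategory attached to the
image of $r_n$, and put $\cH=\cH^{(1)}$. Then $K(\cH^{(n)})=A^{\o n}$. These full
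subcategories are preserved by all structure functors, so they inherit all the
coherence data. The tensor power $\cH^{\o n}$, formed without idempotent completion,
is the triangulated subcategory of $\widehat\cH^{\o n}$ generated by external
products of objects of $\cH$. It is dense, and the classes of its objects form the
image of $r_n$. By Thomason's theorem it equals $\cH^{(n)}$. $\square$

\vspace{0.1in}

We do not claim that $\cH$ is idempotent complete or Hom-finite.

\subsection{The polynomial Hopf algebra}

\begin{prop}
The Hopf algebra $\Z[x]$, with $\D(x)=x\o1+1\o x$ and $s(x)=-x$, is the Grothendieck
group of a small dg Hopf category.
\end{prop}

\emph{Proof:} Let $\V$ be the category of perfect complexes on $\mathbb P^1$, let
$v$ be the skyscraper sheaf at a rational point, and let $\varphi$ be the derived
fiber at that point. The group $K(\V)$ has a basis consisting of $[v]$ and the class
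$u$ of the structure sheaf, and $[\varphi]$ is the rank. So $P$ consists of the maps
$[v]\mapsto[v]$, $u\mapsto u+x[v]$, and is the additive group. Tensoring with a line
bundle of degree $m$ gives a point of $\G(\cO^c)$ with $x=m$. The integers are Zariski
dense in the line, so Proposition~\ref{construct} applies with $Q=P$. $\square$

\vspace{0.1in}

Thus the Hopf algebra $\Q[x]$ of [Kh] does have a categorification satisfying
(\ref{antipode}), with ordinary tensor powers, although by Corollary~\ref{nilcox} it
cannot be obtained from the nilCoxeter categories by the gluings considered above.

\subsection{The general linear group}

\begin{prop}
For every $n$, the coordinate ring of $GL_n$ over $\Z[q,q^{-1}]$ is the Grothendieck
group of a small graded dg Hopf category.
\end{prop}

\emph{Proof:} We use the graded algebra of Khovanov and Seidel [KS]. Its quiver has
vertices $0,\dots,n$, with arrows $(i|i+1)$ of degree $0$ and $(i+1|i)$ of degree $1$.
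The relations are $(0|1|0)=0$ and, for $0<i<n$,
$$(i-1|i|i+1)=(i+1|i|i-1)=0,\hspace{0.2in}(i|i+1|i)=(i|i-1|i).$$
The algebra is quasi-hereditary, so the bounded derived category $\V$ of its
finite-dimensional graded modules has a full exceptional collection. Denote the
vertex idempotents, simple modules and indecomposable projectives by $e_i$, $L_i$ and
$P_i$. For $1\le i\le n$, the functor
$$R_i(N)=\mathrm{Cone}(P_i\o e_iN\to N)$$
is an autoequivalence of $\V$ ([KS], Section 2).

Take $v=L_0$ and $\varphi=0$. Since $e_iL_0=0$, each $R_i$ defines a point of
$\G(\cO^c)$. The action of $P$ on $K(\V)/Z[L_0]$ gives a homomorphism $P\to GL_n$. On
this quotient $R_i$ acts by $1-v_i\o f_i$, where $v_i=[P_i]$ and $f_i(N)$ is the graded
dimension of $e_iN$. This is the reduced Burau representation. Its Zariski density is
known, and we include the short argument.

The matrix $(f_i(v_j))$ is tridiagonal, with diagonal entries $1+q$ and
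$f_i(v_{i+1})f_{i+1}(v_i)=q$. Its determinant is $1+q+\dots+q^n\ne0$. So the operators
$E_{ij}=v_i\o f_j$ form a basis of $\mathfrak{gl}_n$ over $\Q(q)$.

Let $\mathfrak h$ be the Lie algebra of the Zariski closure of the group generated by
the $R_i$. The operator $R_i$ is diagonalizable with eigenvalues $-q,1,\dots,1$. The
closure of its powers is a torus with Lie algebra spanned by $E_{ii}$, so
$E_{ii}\in\mathfrak h$. Put $a=f_i(v_{i+1})$ and $a'=f_{i+1}(v_i)$. Then $\mathfrak h$
contains
\begin{eqnarray*}
w=[E_{ii},E_{i+1,i+1}]&=&aE_{i,i+1}-a'E_{i+1,i},\\
{}[E_{ii},w]&=&(1+q)(aE_{i,i+1}+a'E_{i+1,i})-2qE_{ii},
\end{eqnarray*}
and hence contains $E_{i,i+1}$ and $E_{i+1,i}$. For $i<j$, the brackets of $E_{ij}$ and
$E_{ji}$ with $E_{j+1,j+1}$ are nonzero multiples of $E_{i,j+1}$ and $E_{j+1,i}$. By
induction $\mathfrak h=\mathfrak{gl}_n$, and Proposition~\ref{construct} applies.
$\square$

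\begin{corollary}
Let $n\ge2$ and $m\in\Z$. The quantum coordinate ring of $GL_n$ with parameter $q^m$ is
the Grothendieck group of a small graded dg Hopf category if and only if $m=0$.
\end{corollary}

This follows from the last proposition and Corollary~\ref{nogo}. $\square$

\section{Miscellaneous}\label{misc}

\subsection{Link homology}

The Reshetikhin--Turaev invariant of tangles takes juxtaposition to the tensor product
of vector spaces. One might hope to categorify this property directly, without a Hopf
category. Passing to adjoints excludes this as well. Let $\cO$ be the category of
complexes of graded vector spaces over a field $k$ of characteristic zero.

\begin{prop}\label{links}
Let $\mathcal F$ be a monoidal functor from framed oriented tangles to the category of
small categories and isomorphism classes of functors. Then the graded Euler
characteristic of the value of $\mathcal F$ on the zero-framed unknot is an integer,
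independent of $q$.
\end{prop}

The unknot has Jones polynomial $\pm(q+q^{-1})$ in the multiplicative normalization, so
this proves (d). It applies equally to the Reshetikhin--Turaev invariant of any
nontrivial irreducible representation of a simple Lie algebra. Nothing is assumed about
the Grothendieck groups of the categories assigned to points.

\vspace{0.1in}

\emph{Proof:} We compute in $h\PrO$ and write $\sigma$ for the flip. Let
$\V=\mathcal F(+)$ and $\V'=\mathcal F(-)$. The caps and cups give functors
$$e:\V'\o\V\to\cO,\hspace{0.15in} c:\cO\to\V\o\V',\hspace{0.15in}
e':\V\o\V'\to\cO,\hspace{0.15in} c':\cO\to\V'\o\V .$$
Each of the pairs $(e,c)$, $(e',c')$ and $(c^R,e^R)$ satisfies the zigzag identities.
Duality data are unique up to an automorphism, so there are autoequivalences $\kappa$ and
$\rho$ of $\V$ with
$$e'=e\sigma(\kappa\o\Id),\hspace{0.2in} c'=(\Id\o\kappa^{-1})\sigma c,
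\hspace{0.2in} e^R=(\Id\o\rho)\sigma c.$$
It follows that
\begin{equation}\label{adjcaps}
e^R=(\Id\o\rho\kappa)c',\hspace{0.3in} e'^R=(\kappa^{-1}\rho\o\Id)c.
\end{equation}
Let $\kappa^t$ be the transpose of $\kappa$, so that $e(\kappa^t\o\Id)=e(\Id\o\kappa)$.
Taking right adjoints of this identity gives $\rho\kappa^{-1}=\kappa^{-1}\rho$.

For sequences of signs $a$ and $d$, let $\beta_{a,d}$ be the image of their braiding. Call
$f:\mathcal F(a)\to\mathcal F(a')$ {\it transparent} if
$\beta_{a',d}(f\o\Id)=(\Id\o f)\beta_{a,d}$ for all $d$. Images of tangles are transparent.
Transparent functors are closed under composition, tensor products and inverses. They are
also closed under taking right adjoints, because the $\beta_{a,d}$ are equivalences. So
$e^R$ and $e'^R$ are transparent. By (\ref{adjcaps}) and the zigzag identities,
$\rho\kappa$ and $\kappa^{-1}\rho$ are transparent. Since $\rho$ and $\kappa$ commute,
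$\kappa^2$ is transparent.

Let $\theta$ be the image of the framing twist on the negative strand. The tangle
identities $e'=e(\theta\o\Id)\beta_{+,-}$ and $c'=(\theta\o\Id)\beta_{+,-}c$ show that a
transparent endofunctor $f$ of $\V$ satisfies
$$e'(f\o\Id)c=e(\theta\o f)\beta_{+,-}c=e(\Id\o f)c'.$$
In terms of the trace $\tr(f)=e\sigma(f\o\Id)c$, this reads
$\tr(\kappa f)=\tr(f\kappa^{-1})$. Taking $f=\kappa^{2m}$, we find that
$\tr(\kappa^{2m+1})$ does not depend on $m$. It equals $\tr(\kappa)=e'c$, the value on the
unknot.

Finally we use the categorified Chern character of [TV] and [HSS]. Forget the grading of a
small category, extend scalars to $k(q)$, and take Hochschild homology twisted by the
automorphism that multiplies degree $j$ by $q^j$. This defines a symmetric monoidal functor
$\Phi$ to super vector spaces over $k(q)$. On endofunctors of $\cO^c$ it is the graded Euler
characteristic. The functor $\kappa$ is a composition of caps, cups and flips, so it comes
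from a functor of small categories. The space $\Phi(\V)$ is dualizable, hence
finite-dimensional. Let $n_z\in\Z$ be the superdimension of the generalized $z$-eigenspace of
$\Phi(\kappa)$ over an algebraic closure. The Euler characteristic of the unknot equals
$$\sum_z n_z\,z\,(z^2)^m$$
for every $m$. Distinct geometric progressions are linearly independent, so it equals the
contribution of the terms with $z^2=1$, which is the integer $n_1-n_{-1}$. $\square$

\subsection{Related results}

The functor $G$ is the analogue of the multiplicative unitary of Baaj and Skandalis [BS],
and $\lambda$ plays the role of the Haar state of a compact quantum group. Categorical forms of
Radford's formula, which concern the quadruple dual in a monoidal category, were obtained by
L\'opez Franco [LF] and by Douglas, Schommer-Pries and Snyder [DSS]. The additional input here
is Proposition~\ref{integrals}: for a Hopf category, both distinguished grouplike elements in
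Radford's formula are trivial.

Reutter [Re] showed that semisimple oriented four-dimensional field theories cannot detect exotic
smooth structures. This limits what semisimple Hopf categories can contribute to topology, but
does not address triangulated ones. Corollary~\ref{nogo} shows that for quantum groups the
triangulated ones do not exist.

\subsection{Weaker structures}

Our results concern the antipode axiom (\ref{antipode}) as an isomorphism of functors. They do
not exclude bialgebra-categories, such as those of [Kh] and Lyubashenko [Ly], or antipodes that
satisfy the axiom only after a differential is added. We have not treated quasi-Hopf or weak Hopf
categories, and we make no claim that invariants of 4-manifolds cannot be built from categorified
quantum groups in some other way.

Tensor products of 2-representations, developed by Manion and Rouquier [MR] and McMillan [Mc], are
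also not excluded. There the underlying category of a product differs from the ordinary tensor
product of the underlying categories. Aganagic [A] likewise finds that her construction has a
Hopfish structure rather than a Hopf structure. Propositions~\ref{main}, \ref{system} and
\ref{links} show that some departure of this kind from the original axioms is unavoidable.

\end{document}
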